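\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Bgvd}{\textsc{Block Graph Vertex Deletion}}
\newcommand{\bgvd}{\textsc{BGVD}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\ufvs}{\textsc{Undeletable-FVS}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\no}{\textsc{No}}
\newcommand{\yes}{\textsc{Yes}}

\newcommand{\defparproblem}[4]{
  \vspace{3mm}
  \noindent\fbox{\begin{minipage}{.95\textwidth}
  #1 \hfill {\bf Parameter:} #3\\
  {\bf Input:} #2\\
  {\bf Question:} #4
  \end{minipage}}
  \vspace{3mm}
}

\newtheorem{redrule}{Reduction Rule}
\newtheorem{branchrule}{Branching Rule}

\title{A Simpler FPT Algorithm and a Simpler Kernel for \Bgvd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Algorithm and Kernel for Block Graph Vertex Deletion}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
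\emph{Block graphs} are the graphs all of whose blocks are cliques. The \Bgvd\ problem asks whether a given $n$-vertex graph becomes a block graph after removing at most $k$ vertices. Agrawal, Kolay, Lokshtanov and Saurabh proved that it can be solved in time $4^kn^{\OO(1)}$ and has a kernel with $\OO(k^4)$ vertices. We give simpler proofs of both theorems. Our kernel marks vertices greedily, joins some of them by shortest paths, discards everything else, and shortens paths of degree-two vertices. It needs neither Gallai's theorem nor the Expansion Lemma, and its analysis does not look at individual blocks. Our algorithm needs neither iterative compression nor matroid parity. It grows one induced tree, guided by a small explicit linear program.
\end{abstract}

\section{Introduction}
Every class of graphs gives rise to a vertex deletion problem: can a given graph be brought into the class by removing at most $k$ vertices? By a theorem of Lewis and Yannakakis~\cite{LY}, this is NP-hard for every non-trivial hereditary class. Parameterized complexity then asks two questions. Is there an \emph{FPT algorithm}, whose running time is polynomial apart from a factor that depends only on $k$? Is there a \emph{polynomial kernel}, an efficient reduction to an equivalent instance of size polynomial in $k$?

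We consider these questions for \emph{block graphs}, in which every block is a clique. The class contains all forests and all disjoint unions of cliques.

\defparproblem{\Bgvd\ (\bgvd)}{A graph $G$ and an integer $k\geq 0$.}{$k$}{Can $G$ be turned into a block graph by deleting at most $k$ vertices?}

\noindent
Kim and Kwon~\cite{KK} solved \bgvd\ in time $\OO^\star(10^k)$ and found the first polynomial kernel, with $\OO(k^9)$ vertices, which they later lowered to $\OO(k^6)$. Agrawal, Kolay, Lokshtanov and Saurabh~\cite{AKLS} improved both bounds, and we know of no later improvement.

\medskip
\noindent
{\bf Our Results and Methods.} We give simpler proofs of the two main theorems of Agrawal et al. All our algorithms are deterministic. As in~\cite{AKLS}, the bound on the kernel counts vertices.

\begin{theorem}\label{thm:fpt}
\bgvd\ can be solved in time $\OO^\star(4^k)$.
\end{theorem}

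\begin{theorem}\label{thm:kernel}
\bgvd\ admits a kernel with $\OO(k^4)$ vertices.
\end{theorem}

Each proof uses one outside result. Theorem~\ref{thm:fpt} uses that linear programs can be solved in polynomial time~\cite{Kha}. Theorem~\ref{thm:kernel} uses the factor two approximation for weighted \FVS~\cite{BBF}, as does~\cite{AKLS}.

The kernel of~\cite{AKLS} rests on six reduction rules whose safeness is taken from~\cite{KK}. These rules depend on Gallai's theorem on packing $A$-paths and on the Expansion Lemma. The blocks left by an approximate solution are then counted type by type, and the size of each block is bounded. We replace this with one argument, based on the fact that induced paths in a block graph are unique. A hole is therefore determined by its vertices in an approximate solution $A$ and their neighbors on the hole. We mark $\OO(k^3)$ vertices, which include these neighbors for every hole that matters, and connect them by shortest paths. Every such hole then lies entirely inside the part that we keep. No hole has to be rerouted and no solution has to be modified.

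Some ingredients of the kernel are known. Approximate solutions that avoid a given vertex appear in~\cite{AKLS}. We obtain them by making the vertex undeletable, as in the redundant solutions of Agrawal, Misra, Saurabh and Zehavi~\cite{AMSZ}. Preserving small obstructions by a hitting set kernel is standard; see~\cite{FSV} and the recent kernel for deletion to Ptolemaic graphs~\cite{Tsur}. The use of $k+2$ disjoint paths to force one of two vertices into the solution is familiar from \FVS~\cite{BD}.

For Theorem~\ref{thm:fpt} we keep the reduction of~\cite{AKLS} to \FVS\ in a vertex--clique incidence graph. We reprove it in a few lines, and without first removing the four-cycles. The work lies in the resulting problem, where the clique vertices may not be deleted. Agrawal et al.\ handle it by an $\OO^\star(3.618^k)$ algorithm for weighted \FVS, which follows~\cite{KP} in combining iterative compression with matroid parity. We neither use nor reprove that result. The highest-degree branching of Iwata and Kobayashi~\cite{IK} also ends in matroid parity.

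We instead use the LP-branching scheme of Iwata, Wahlstr\"om and Yoshida \cite{IWY}, which builds on work of Guillemot~\cite{Gui}. The scheme, its bound $\OO^\star(4^k)$, and the half-integrality and persistence properties behind it are due to them. Earlier treatments obtain these properties from $k$-submodular relaxations~\cite{IWY} or from biased graphs~\cite{LW}. They solve a linear program of exponential size, by the ellipsoid method or by a dedicated augmenting-path algorithm~\cite{Iwata}. Our contribution to this part is to remove that machinery. Persistence becomes a single exchange (Lemma~\ref{lem:exchange}), and the relaxation becomes a linear program of polynomial size that is rounded by one threshold (Lemma~\ref{lem:lp}).

\section{Preliminaries}
The notation $\OO^\star$ hides factors polynomial in the input size.

\medskip
\noindent
\textbf{Graphs.} Graphs are finite and simple. For $X\subseteq V(G)$, we write $G[X]$ for the induced subgraph, $G\setminus X$ for $G[V(G)\setminus X]$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. The set $X$ is \emph{connected} if $G[X]$ is. It is a \emph{deletion set} if $G\setminus X$ is a block graph, and a \emph{feedback vertex set} if $G\setminus X$ is a forest. A \emph{hole} is an induced cycle of length at least four, and a \emph{diamond} is an induced $K_4-e$. Holes and diamonds are called \emph{obstructions}. The next two lemmas are well known.

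\begin{lemma}\label{lem:char}
The following are equivalent: (i) $G$ is a block graph; (ii) the vertex set of every cycle of $G$ is a clique; (iii) $G$ has no obstruction.
\end{lemma}
\begin{proof}
Every cycle lies in a block, and any two vertices of a $2$-connected graph lie on a cycle. So (i) and (ii) are equivalent. Every obstruction has a spanning cycle, so (ii) implies (iii). If (ii) fails, take a shortest cycle containing non-adjacent vertices $c,d$. Either it is a hole, or a chord $ab$ splits it into two shorter cycles. In the latter case both of these span cliques, and $\{a,b,c,d\}$ is a diamond.
\qed
\end{proof}

\begin{lemma}\label{lem:block}
The following hold in a block graph.
\begin{enumerate}
\item[(a)] Two induced paths that start at $u$ and have different second vertices share only $u$. Hence any two vertices are joined by at most one induced path.
\item[(b)] If $Y$ is connected and $w\notin Y$, then the neighbors of $w$ in $Y$ form a clique.
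\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, let $z\neq u$ be the first vertex of one path that lies on the other. The two $u$--$z$ subpaths form a cycle, so $uz$ is an edge. Then $z$ is the second vertex of both paths, a contradiction. For uniqueness, apply this at the vertex where two paths first diverge.
(b) Any two such neighbors lie on a cycle through $w$.
\qed
\end{proof}

\noindent
\textbf{Kernelization.} A \emph{kernel} with $g(k)$ vertices is a polynomial time algorithm that maps $(G,k)$ to an instance with the same answer, at most $g(k)$ vertices, and parameter at most $k$. A reduction rule is \emph{safe} if it preserves the answer.

\section{Algorithm for \FVS\ with Undeletable Vertices}
An instance of \ufvs\ consists of a graph $G$, a set $U\subseteq V(G)$ and an integer $k$. We ask for a \emph{solution}, meaning a feedback vertex set of size at most $k$ that is disjoint from $U$.

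\begin{theorem}\label{thm:fvs}
\ufvs\ can be decided in time $\OO^\star(4^k)$.
\end{theorem}

We may assume that $G$ has an edge. After subdividing each edge with a new vertex of $U$, every edge has an end in $U$. The algorithm maintains a non-empty connected set $R$, initially a single vertex of $U$, and decides whether there is a solution disjoint from $R$.

Call $T\subseteq V(G)$ a \emph{region} if $G[T]$ is a tree and $N(T)\cap U=\emptyset$. Its \emph{cost} is
\[
c(T)=\sum_{v\notin T}c_T(v),\qquad\text{where } c_T(v)=\min\{2,\,|N(v)\cap T|\}.
\]
Let $\lambda(R)$ be the least cost of a region containing $R$, or $\infty$ if there is none. In Section~\ref{sec:lp} we compute $\lambda(R)$ in polynomial time.

\subsection{Reduction Rules for \ufvs}
We always apply the first applicable rule.

\begin{redrule}\label{rule:no}
If $\lambda(R)>2k$, answer \no.
\end{redrule}
This is safe: if $S$ is a solution disjoint from $R$, then the component of $G\setminus S$ containing $R$ is a region of cost at most $2|S|$.

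\begin{redrule}\label{rule:grow}
If $\lambda(R\cup\{v\})=\lambda(R)$ for some $v\in N(R)$, add $v$ to $R$.
\end{redrule}
This is safe by the next lemma, applied to a cheapest region containing $R\cup\{v\}$.

\begin{lemma}\label{lem:exchange}
Let $T\supseteq R$ be a region of cost $\lambda(R)$. If some solution $S$ is disjoint from $R$, then some solution is disjoint from $T$.
\end{lemma}
\begin{proof}
Let $T'$ be the vertex set of the component of $G[T\setminus S]$ that contains $R$. It is a region, since $N(T')\subseteq (S\cap T)\cup N(T)$. Let $Y$ be the set of vertices outside $T\cup S$ that have a neighbor in $T\setminus T'$, and put $\sigma=\sum_{v\notin T}c_{T'}(v)$.

Each $v\in Y$ has at most one neighbor in $T'$ because $G\setminus S$ is a forest, so $c_T(v)\geq c_{T'}(v)+1$. Each vertex of $S\cap T$ has at most one neighbor in $T'$ because $G[T]$ is a tree. Hence
\[
\sigma+|Y|\leq c(T)\leq c(T')\leq \sigma+|S\cap T|.
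\]
Thus $S'=(S\setminus T)\cup Y$ is no larger than $S$. It avoids $T$, and it avoids $U$ since $Y\subseteq N(T)$. In $G\setminus S'$, each component of $G[T\setminus T']$ is a tree attached to the rest of the graph by a single edge. So a cycle of $G\setminus S'$ would avoid $T\setminus T'\supseteq S\cap T$, and therefore all of $S$. This is impossible, so $S'$ is a solution.
\qed
\end{proof}

A cheapest region that properly contains $R$ contains a vertex of $N(R)$ to which Rule~\ref{rule:grow} applies. So when neither rule applies,
\begin{equation}\label{eq:unique}
R \text{ is a region, and } c(T)\geq c(R)+1 \text{ for every region } T\supsetneq R.
\end{equation}
In particular $G[R]$ is a tree, which makes the last rule safe.

\begin{redrule}\label{rule:next}
If $N(R)=\emptyset$, delete $R$ from $G$. If no edge remains, answer \yes. Otherwise let $R$ consist of one remaining vertex of $U$.
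\end{redrule}

\subsection{Algorithm for \ufvs}
When no reduction rule applies, we branch.

\begin{branchrule}
Pick $v\in N(R)$. Recursively solve (i) $(G\setminus\{v\},R,k-1)$ and, if $c_R(v)=1$, also (ii) $(G,R\cup\{v\},k)$. Answer \yes\ if and only if one of the calls does.
\end{branchrule}

\begin{proof}[of Theorem~\ref{thm:fvs}]
By~(\ref{eq:unique}) we have $v\notin U$. If $c_R(v)=2$, then every solution disjoint from $R$ contains $v$. So the branching is correct.

Consider the measure $\mu=2k-\lambda(R)$. It is at most $2k$ at the start, and it is non-negative whenever we branch. Rule~\ref{rule:grow} leaves it unchanged. Rule~\ref{rule:next} applies only when $\lambda(R)=0$, so it does not increase it. In branch~(ii), $\mu$ drops by at least one because Rule~\ref{rule:grow} does not apply.

In branch~(i), every region $T\supseteq R$ of $G\setminus\{v\}$ is a region of $G$, and its cost has dropped by $c_T(v)\leq 2$. By~(\ref{eq:unique}), its new cost is at least $c(R)-1$ if $T\neq R$, and it is $c(R)-c_R(v)$ if $T=R$. So $\lambda(R)$ drops by at most $c_R(v)$, and $\mu$ drops by at least $2-c_R(v)$.

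Thus $\mu$ never increases, and whenever there are two calls it drops in both. The search tree therefore has at most $2^{2k+1}$ leaves. Every step takes polynomial time and decreases $|V(G)\setminus R|$, so the running time is $\OO^\star(4^k)$.
\qed
\end{proof}

\subsection{Algorithm for computing $\lambda$}\label{sec:lp}

\begin{lemma}\label{lem:lp}
For a non-empty connected set $R$, the value $\lambda(R)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Fix $r\in R$. Take a variable $x_v\geq 0$ for each vertex $v$, and variables $y_{uv}=-y_{vu}\in[-1,1]$ for each edge $uv$. Minimize $\sum_v x_v$ subject to
\begin{align*}
y_{rv}&=1 &&\text{for } v\in N(r),\\
x_v&=0 &&\text{for } v\in U\cup R,\\
x_v&\geq y_{uv}+y_{wv} &&\text{for } v\in V(G) \text{ and distinct } u,w\in N(v).
\end{align*}
This program can be solved in polynomial time~\cite{Kha}. We show that its value, taken as $\infty$ if it is infeasible, equals $\lambda(R)$. We read $y_{uv}=1$ as an arc from $u$ to $v$.

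Let $T\supseteq R$ be a region. Direct the edges of $G[T]$ away from $r$, direct the edges between $T$ and $N(T)$ out of $T$, and put $y=0$ on all other edges. Put $x_v=0$ on $T$ and $x_v=c_T(v)$ elsewhere. This is feasible and has value $c(T)$.

Conversely, let $(x,y)$ be feasible. We first make it integral. Choose $\theta\in(0,1)$ uniformly at random. Let $\varphi(a)$ be $1$ if $a>\theta$, be $-1$ if $a<-\theta$, and be $0$ otherwise. Then $\varphi$ is odd and non-decreasing, and $\mathbb{E}[\varphi(a)]=a$ for $a\in[-1,1]$. Put $y'_{uv}=\varphi(y_{uv})$. If $v$ has degree at most one, put $x'_v=0$. Otherwise let $a,b$ be the two largest of the values $y_{uv}$, $u\in N(v)$, and put $x'_v=\max\{0,\varphi(a)+\varphi(b)\}$.
\begin{itemize}
\item If $a+b\leq 0$, as is the case for $v\in U\cup R$, then $x'_v=0$ for every $\theta$.
\item If $a+b>0$, then $\varphi(a)+\varphi(b)\geq 0$ for every $\theta$, so $\mathbb{E}[x'_v]=a+b\leq x_v$.
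\end{itemize}
Hence $(x',y')$ is feasible and integral, and $\sum_v x'_v\leq\sum_v x_v$ for some $\theta$, which we fix.

Let $T$ be the set of vertices reachable from $r$ by a directed path on which $x'$ vanishes. All edges at $r$ are directed outwards. Every other $v\in T$ has an incoming arc from $T$, and then $x'_v=0$ forces all remaining edges at $v$ to be directed outwards. So the connected graph $G[T]$ has $|T|-1$ edges and is a tree, and all edges between $T$ and $N(T)$ are directed out of $T$. By the definition of $T$, each $v\in N(T)$ has $x'_v\geq 1$. If $v$ has two neighbors in $T$, the constraints give $x'_v\geq 2$. Thus $N(T)$ avoids $U\cup R$. As $R$ is connected, $T$ is a region containing $R$, and $c(T)\leq\sum_v x'_v$.
\qed
\end{proof}

\section{FPT Algorithm for \Bgvd}

\subsection{Diamond-free graphs}
Let $G$ have no diamond. The ends of an edge and their common neighbors then form a clique, which is the only maximal clique containing that edge. Let $\mathcal{Q}$ be the set of these cliques. Let $\hat G$ be the bipartite graph on $V(G)\cup\mathcal{Q}$ in which each clique is adjacent to its members. It can be built in polynomial time.

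\begin{lemma}\label{lem:incidence}
Let $G$ have no diamond. A set $S\subseteq V(G)$ is a deletion set of $G$ if and only if it is a feedback vertex set of $\hat G$.
\end{lemma}
\begin{proof}
If $S$ is not a deletion set, then $G\setminus S$ has a hole. Its edges lie in pairwise distinct members of $\mathcal{Q}$, which gives a cycle in $\hat G\setminus S$.

Now let $S$ be a deletion set, and suppose that $v_1Q_1\dots v_\ell Q_\ell$ is a cycle of $\hat G\setminus S$. Then $v_1\dots v_\ell$ is an edge or a cycle of $G\setminus S$, so its vertices lie in one maximal clique $Q$ of $G$. Both $Q_1$ and $Q_2$ share an edge with $Q$. Hence $Q_1=Q=Q_2$, a contradiction.
\qed
\end{proof}

\subsection{General graphs}

\begin{proof}[of Theorem~\ref{thm:fpt}]
If $k<0$, answer \no. If $G$ has a diamond, branch on which of its four vertices to delete, and decrease $k$ by one. Otherwise apply Theorem~\ref{thm:fvs} to $\hat G$ with $U=\mathcal{Q}$, which is correct by Lemma~\ref{lem:incidence}. The search tree has depth at most $k+1$. It has at most $4^j$ nodes at depth $j$, and each of them takes time $\OO^\star(4^{k-j})$. The total is $\OO^\star(4^k)$.
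\qed
\end{proof}

\section{An Approximation Algorithm for \bgvd}
We follow the approximation algorithm of~\cite{AKLS}, but allow one vertex to be protected.

\begin{proposition}[\cite{BBF}]\label{prop:bbf}
In a graph with positive integer vertex weights, a feedback vertex set of at most twice the minimum weight can be found in polynomial time.
\end{proposition}

\begin{lemma}\label{lem:approx}
Given $(G,k)$ and $Z\subseteq V(G)$ with $|Z|\leq 1$, one can in polynomial time either find a deletion set of size at most $6k$ that avoids $Z$, or \emph{reject}. Rejection occurs only if no deletion set of size at most $k$ avoids $Z$.
\end{lemma}
\begin{proof}
Greedily choose a maximal family of diamonds that are pairwise disjoint outside $Z$. Reject if it has more than $k$ members. Otherwise let $X$ be the set of their vertices outside $Z$. Then $|X|\leq 4k$, and $F=G\setminus X$ has no diamond.

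In $\hat F$, give weight $1$ to the vertices of $V(F)\setminus Z$ and weight $2k+1$ to all others. Let $Y$ be the feedback vertex set given by Proposition~\ref{prop:bbf}. If its weight exceeds $2k$, then every feedback vertex set has weight more than $k$, and we may reject by Lemma~\ref{lem:incidence}. Otherwise $Y\subseteq V(F)\setminus Z$ and $|Y|\leq 2k$. By the same lemma, $X\cup Y$ is the required set.
\qed
\end{proof}

\section{Simpler Kernel for Block Graph Vertex Deletion}
If $k=0$, or if Lemma~\ref{lem:approx} rejects for $Z=\emptyset$, we know the answer and output a trivial instance. If it rejects for $Z=\{u\}$, then $u$ lies in every deletion set of size at most $k$. We then delete $u$, decrease $k$ by one and start again.

So we may assume that $k\geq 1$, that we have a deletion set $A$ with $|A|\leq 6k$, and that for each $u\in A$ we have a deletion set of size at most $6k$ avoiding $u$. Adding $A\setminus\{u\}$ to the latter gives a deletion set $X_u$ with
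\[
u\notin X_u,\qquad A\setminus\{u\}\subseteq X_u,\qquad |X_u|\leq 12k.
\]
Let $B$ be the block graph $G\setminus A$. We construct a set $W$ that accounts for the diamonds and a set $H$ that accounts for the holes. We then keep only $K=A\cup W\cup H$.

\subsection{Marking vertices for the diamonds}

\begin{lemma}\label{lem:diamonds}
In polynomial time one can find a set $W$ of $\OO(k^4)$ vertices such that every set $S$ of at most $k$ vertices that meets all diamonds of $G[W]$ meets all diamonds of $G$.
\end{lemma}
\begin{proof}
For $|Z|\leq 3$, the procedure $\textsc{Mark}(Z)$ greedily chooses diamonds that contain $Z$ and are pairwise disjoint outside $Z$. It stops when it has $k+1$ of them or no further one can be added. It puts their vertices into $W$. If $|Z|<3$, it then calls $\textsc{Mark}(Z\cup\{z\})$ for each of these vertices $z\notin Z$. We run $\textsc{Mark}(\emptyset)$. With $q=4(k+1)$, we get $|W|\leq q+q^2+q^3+q^4$.

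Suppose that $S$ misses a diamond $D$. Let $Z$ be a largest subset of $D$ on which \textsc{Mark} was called. The set $S$ meets each diamond chosen in this call, and does so outside $Z$. So at most $k$ were chosen, and $D$ is not among them. Since $D$ could not be added, it shares a vertex $z\notin Z$ with a chosen diamond. If $|Z|=3$, then $D$ equals that diamond. If $|Z|<3$, then $\textsc{Mark}(Z\cup\{z\})$ was called. Both are contradictions.
\qed
\end{proof}

\subsection{Marking vertices for the holes}
Let $u\in A$ and $x\in X_u$. A \emph{$(u,x)$-link} is a path $P$ from $u$ to $x$ such that $P\setminus\{x\}$ is an induced path of $G\setminus X_u$ and $V(P)$ is not a clique. The interior of a link is a non-empty induced path of $B$. We call the vertex after $u$ its \emph{entry} and the vertex before $x$ its \emph{exit}.

Lemma~\ref{lem:block}(a), applied to $G\setminus X_u$, has two consequences. First, $P\setminus\{x\}$ is the unique shortest path in $G\setminus X_u$ from $u$ to the exit, so all links can be listed in polynomial time. Second, two $(u,x)$-links with different entries are internally disjoint. Together they form a cycle whose vertex set is not a clique.

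For each $u\in A$ and $x\in X_u$, \emph{choose} $(u,x)$-links with distinct entries, until $k+2$ are chosen or no new entry is left. Let $M=\{t_1,\dots,t_m\}\subseteq V(B)$ consist of the entries and exits of all chosen links, together with the vertices of all sets $X_u\setminus A$. There are $\OO(k^2)$ pairs $(u,x)$, so $m=\OO(k^3)$.

We now connect $M$ inside $B$. Let $H_0=\emptyset$ and $H_i=H_{i-1}\cup V(P_i)$, where $P_i$ is defined as follows. If the component of $B$ containing $t_i$ avoids $H_{i-1}$, then $P_i$ is the single vertex $t_i$. Otherwise $P_i$ is a shortest path in $B$ from $t_i$ to $H_{i-1}$ with its last vertex removed; it is empty if $t_i\in H_{i-1}$. Put $H=H_m$. Then $M\subseteq H$, the $P_i$ are disjoint induced paths, and:
\begin{enumerate}
\item[(H1)] each $H_i$ meets each component of $B$ in a connected or empty set;
\item[(H2)] no inner vertex of $P_i$ has a neighbor in $H_{i-1}$.
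\end{enumerate}
By (H1), two vertices of $H$ in the same component of $B$ are joined by an induced path inside $H$. By Lemma~\ref{lem:block}(a), $B$ has no other induced path between them. Hence:
\begin{enumerate}
\item[(H3)] every induced path of $B$ with both ends in $H$ lies in $H$.
\end{enumerate}
In particular, all chosen links lie in $G[K]$.

\begin{lemma}\label{lem:equiv}
The instances $(G,k)$ and $(G[K],k)$ are equivalent.
\end{lemma}
\begin{proof}
A deletion set of $G$ restricts to one of $G[K]$. Conversely, let $S$ be a deletion set of $G[K]$ with $|S|\leq k$. By Lemma~\ref{lem:diamonds}, $G\setminus S$ has no diamond. Suppose that it has a hole $C$.

Let $uy$ be an edge of $C$ with $u\in A$ and $y\notin A$. We claim that $y\in M$. Walk along $C$ from $u$, starting with this edge, until the first vertex $x\in X_u$. It exists because $X_u$ is a deletion set. If $x=y$, then $y\in M$. Otherwise the walk is a $(u,x)$-link with entry $y$, since $C$ is induced and has no triangle. We have $u,x\notin S$. If $k+2$ links had been chosen for $(u,x)$, two of them would avoid $S$. They would form a cycle in $G[K]\setminus S$ whose vertex set is not a clique, contrary to Lemma~\ref{lem:char}. So the choice stopped because no new entry was left, and again $y\in M$.

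Since $C$ meets $A$, each component of $C\setminus A$ is an induced path of $B$. Its ends are in $M$ by the claim, so it lies in $H$ by (H3). Thus $C$ is a hole of $G[K]\setminus S$, a contradiction.
\qed
\end{proof}

\subsection{Bounding the number of vertices}
The graph $G[K]$ can be large only because of long paths.

\begin{lemma}\label{lem:count}
There is a set $L\subseteq K$ with $|K\setminus L|=\OO(k^4)$ such that $G[L]$ is a disjoint union of $\OO(k^4)$ paths and every vertex of $L$ has degree two in $G[K]$. It can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $I$ be the set of inner vertices of $P_1,\dots,P_m$, and let $J=K\setminus I$. Then $|J|\leq |A|+|W|+2m=\OO(k^4)$. By (H2), $G[I]$ is a disjoint union of at most $m$ paths. In particular, a clique has at most two vertices in $I$. We count the neighbors in $I$ of a vertex $w\in J$.
\begin{itemize}
\item Let $w\notin A\cup H$. Its neighbors in $H$ form a clique, by (H1) and Lemma~\ref{lem:block}(b). So it has at most two neighbors in $I$.
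\item Let $w$ be an end of $P_i$. Its neighbors in $H_{i-1}$ likewise form a clique. It has at most one neighbor on $P_i$, and by (H2) none in the interior of a later path. So it has at most three neighbors in $I$.
\item Let $w\in A$. The graph $G[I\setminus X_w]$ consists of at most $m+|X_w|$ paths. By Lemma~\ref{lem:block}(b) applied to $G\setminus X_w$, the vertex $w$ has at most two neighbors on each. So it has at most $2m+3|X_w|=\OO(k^3)$ neighbors in $I$.
\end{itemize}
Since $|A|\leq 6k$, there are $\OO(k^4)$ edges between $I$ and $J$. Take $L$ to be the set of vertices of $I$ with no neighbor in $J$. It arises from $I$ by removing $\OO(k^4)$ vertices, and each of its vertices is adjacent in $G[K]$ only to its two neighbors on its path $P_i$.
\qed
\end{proof}

\begin{redrule}\label{rule:contract}
If $abcd$ is an induced path in which $b$ and $c$ have degree two in the whole graph, contract the edge $bc$.
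\end{redrule}

\begin{lemma}\label{lem:contract}
Reduction Rule~\ref{rule:contract} is safe for \bgvd.
\end{lemma}
\begin{proof}
An obstruction containing $b$ or $c$ contains the whole path $abcd$, so it is a hole of length at least five. The new vertex $p$ is in no triangle, so an obstruction containing $p$ is a hole through $apd$. Thus the contraction is a bijection on obstructions, and each of $b,c$ lies in exactly those obstructions whose image contains $p$. The least number of vertices that meet all obstructions is therefore unchanged.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:kernel}]
Compute $G[K]$ and the set $L$ of Lemma~\ref{lem:count}. In $G[K]$, apply Reduction Rule~\ref{rule:contract} inside each path of $G[L]$ until that path has at most three vertices. All of this takes polynomial time. By Lemmas~\ref{lem:equiv} and~\ref{lem:contract}, the resulting instance is equivalent to $(G,k)$. By Lemma~\ref{lem:count}, it has $\OO(k^4)$ vertices.
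\qed
\end{proof}

\end{document}
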